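\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\title{A short proof of the cooperative coloring bounds\\ for trees and bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ct}{\mathcal{T}}

\begin{document}

\maketitle

\begin{abstract}
Graphs $G_1,\dots,G_m$ on a common vertex set have a cooperative coloring if the vertices can be covered by $m$ sets, the $j$th of which is independent in $G_j$. Aharoni, Berger, Chudnovsky, Havet and Jiang bounded from both sides the number of trees, and the number of bipartite graphs, of maximum degree $d$ that guarantee such a coloring. We obtain their two lower bounds from one example and their two upper bounds from one lemma, with no recursion and no correlation inequality. The proof also lowers the upper bounds to $(2+o(1))\log_2 d$ for trees and $(1+o(1))d/\ln d$ for bipartite graphs.
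\end{abstract}

\section{Introduction}

Let $(G_1,\dots,G_m)$ be a system of graphs sharing a finite vertex set $V$. Sets $I_1,\dots,I_m$ form a \emph{cooperative coloring} of the system if they cover $V$ and no $I_j$ contains an edge of $G_j$. We call the elements of $[m]=\{1,\dots,m\}$ \emph{colors}; ordinary $m$-coloring is the case $G_1=\dots=G_m$.

For graphs of maximum degree $d\ge2$, a system of $d+1$ graphs may fail to have a cooperative coloring \cite{AHHS}. Results on independent transversals show that $2d$ graphs are enough \cite{Hax}, and so are $d+o(d)$ graphs \cite{LS}. Fewer are needed in special classes.

\begin{definition}
Let $\cg$ be a class of graphs. We write $m_\cg(d)$ for the least $m$ such that a cooperative coloring exists for all systems of $m$ members of $\cg$ with maximum degree at most $d$. The classes of trees and of bipartite graphs are denoted by $\ct$ and $\cb$.
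\end{definition}

\begin{theorem}[Aharoni, Berger, Chudnovsky, Havet and Jiang \cite{ABCHJ}]\label{old}
For $d\ge2$,
\begin{align*}
\log_2\log_2 d &\le m_\ct(d)\le(1+o(1))\log_{4/3}d,\\
\log_2 d &\le m_\cb(d)\le(1+o(1))\frac{2d}{\ln d}.
\end{align*}
\end{theorem}

Bradshaw \cite{Bra} later raised the lower bound for trees to $(1+o(1))\ln d/\ln\ln d$, and Bradshaw and Masa\v{r}\'ik \cite{BM} proved an $O(\log d)$ upper bound for graphs of bounded degeneracy. This note gives a short proof of Theorem~\ref{old} in the following stronger form.

\begin{theorem}\label{main}
For $d\ge2$,
\begin{align*}
\log_2\log_2 d &< m_\ct(d)\le(2+o(1))\log_2 d,\\
\log_2 d &< m_\cb(d)\le(1+o(1))\frac{d}{\ln d}.
\end{align*}
\end{theorem}

Theorem~\ref{old} follows, since $\sqrt2>4/3$ gives $2\log_2d<\log_{4/3}d$. The only outside result used in the proof is the symmetric Lov\'asz Local Lemma.

In \cite{ABCHJ} each of the four inequalities has its own argument. Here both lower bounds come from choosing a longest word with a certain property. The examples themselves are known: our forests are those that Bradshaw \cite{Bra} builds recursively, and our bipartite graphs are those of \cite{ABCHJ}. Describing the forests by words removes the induction and the recurrence for their size, and shows that the bipartite example is a homomorphic image of them.

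Both upper bounds come from giving each vertex a random set of colors and letting an orientation settle the conflicts. This scheme was used for trees in \cite{ABCHJ} and for degenerate graphs in \cite{BM}; see also \cite{BKZ}. For bipartite graphs we keep the idea of \cite{ABCHJ} of splitting $V$ in two and coloring one part at random. The delicate step there, as in the later work \cite{ACK,CK}, is to prove that certain events are negatively correlated. We avoid this step by letting each vertex of the other part try only $o(m)$ colors. So few colors can be revealed one by one with almost no effect on the distribution. The same change saves the factor $2$. Unbalanced splits and unequal list sizes appear earlier in \cite[Section~3]{Bra} and in \cite{ACK,CK}, and the correlation estimate of \cite{CK}, applied to our split, would give the same constant.

\begin{remark}\label{forests}
As noted in \cite{ABCHJ}, for $d\ge 2$ a forest of maximum degree at most $d$ extends to a tree with the same vertices and the same degree bound: repeatedly join two vertices of degree at most $1$ in different components. Adding edges cannot create a cooperative coloring, so forests may be used to bound $m_\ct(d)$ from below.
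\end{remark}

Section~\ref{sec:trees} treats trees and Section~\ref{sec:bip} treats bipartite graphs. Section~\ref{sec:lists} carries the upper bounds over to lists.

\section{Trees}\label{sec:trees}

\begin{proof}[Proof of the lower bound on $m_\ct(d)$]
A \emph{word} is a sequence, possibly empty, of distinct letters from $[m]$. For $j\in[m]$, let $F_j$ be the graph on all words in which every word $ujx$ containing $j$ is joined to its prefix $u$. This is a forest of stars, centered at the words without $j$. Its degrees are at most $m!$, because $x$ is one of the $m$ prefixes of one of the $(m-1)!$ orderings of $[m]\setminus\{j\}$.

Suppose that $(I_1,\dots,I_m)$ is a cooperative coloring of $(F_1,\dots,F_m)$. Call a word $w$ \emph{good} if $u\in I_j$ whenever $w=ujx$. The empty word is good. Take a longest good word $w$, and a color $j$ with $w\in I_j$. If $j$ does not occur in $w$, then $wj$ is a longer good word. If $w=ujx$, then $I_j$ contains both $u$ and $w$, which are adjacent in $F_j$. Hence $(F_1,\dots,F_m)$ has no cooperative coloring.

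For $m=m_\ct(d)$, Remark~\ref{forests} now forces $d<m!\le\prod_{i=1}^m2^{2^{i-1}}<2^{2^m}$.
\end{proof}

For the upper bounds, suppose that each $G_j$ is oriented and that each vertex $v$ \emph{bids} for a set $S(v)\subseteq[m]$ of colors. We say that $v$ \emph{wins} the color $j$ if $v$ bids for $j$ and none of its out-neighbors in $G_j$ does.

\begin{lemma}\label{bid}
Let $G_1,\dots,G_m$ have maximum degree at most $d$ and be oriented with out-degrees at most $r$. Let the sets $S(v)$, $v\in V$, be random and mutually independent. Suppose that each vertex wins no color with probability at most $p$, where
\begin{equation}\label{cond}
e\,p\,(mr+1)(md+1)\le1.
\end{equation}
Then $(G_1,\dots,G_m)$ has a cooperative coloring.
\end{lemma}

\begin{proof}
The Local Lemma \cite[Chapter~5]{AS} says that finitely many events of probability at most $p$, each mutually independent of all but at most $D$ of the others, can be avoided simultaneously if $ep(D+1)\le1$. The event that $v$ wins no color is determined by at most $mr+1$ of the sets $S(u)$, and each $S(u)$ is involved in at most $md+1$ such events. We may thus take $D+1=(mr+1)(md+1)$, and in some outcome every vertex wins a color. The winners of $j$ are independent in $G_j$, as the tail of an edge cannot win $j$ when its head bids for $j$.
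\end{proof}

Since $m_\cg(d)$ is nondecreasing in $d$, it is enough to prove the upper bounds for large $d$.

\begin{proof}[Proof of the upper bound on $m_\ct(d)$]
Fix $\varepsilon>0$, and consider $m=2k$ trees, where $k=\lceil(1+\varepsilon)\log_2d\rceil$. Orient each tree towards a root, so that $r=1$. Split the colors into $k$ pairs, and let every vertex bid for one color of each pair, using independent fair coins. A vertex loses its bid in a given pair with probability at most $1/2$, and different pairs use different coins. So we may take $p=2^{-k}\le d^{-1-\varepsilon}$. As $(m+1)(md+1)=O(d\log^2d)$, condition \eqref{cond} holds for large $d$.
\end{proof}

\section{Bipartite graphs}\label{sec:bip}

\begin{proof}[Proof of the lower bound on $m_\cb(d)$]
On the subsets of $[m]$, let $G_j$ join every set containing $j$ to every set not containing $j$. This graph is bipartite and has degree $2^{m-1}$. Sending a word to its set of letters maps edges of $F_j$ to edges of $G_j$. A cooperative coloring of $(G_1,\dots,G_m)$ would therefore pull back to one of $(F_1,\dots,F_m)$, and there is none. Hence $d<2^{m-1}$ for $m=m_\cb(d)$.
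\end{proof}

\begin{proof}[Proof of the upper bound on $m_\cb(d)$]
Fix $0<\varepsilon<1/2$, and consider $m=k+2t$ bipartite graphs, where
\[
k=\left\lceil\frac{d}{(1-2\varepsilon)\ln d}\right\rceil,\qquad t=\lceil d^{1-\varepsilon}\rceil .
\]
Let $L_j$ and $R_j$ be the sides of $G_j$, and orient its edges from $R_j$ to $L_j$. Let $B$ consist of the vertices that lie in $R_j$ for at least $t$ colors $j$, and let each of them bid for a fixed set of $t$ such colors. Each vertex of $A=V\setminus B$ lies in $L_j$ for more than $k+t$ colors $j$. It bids for one of these, chosen uniformly and independently, and it wins that color because it has no out-neighbor in the corresponding graph.

Now fix $b\in B$. For $j\in S(b)$, the out-neighbors of $b$ in $G_j$ lie in $L_j$, so only those in $A$ can bid for $j$. Go through the $t$ colors $j\in S(b)$ in turn, each time revealing which vertices of $A$ bid for $j$. What has been revealed before a given turn restricts each bid separately. Conditionally on it, the bids still hidden are therefore independent, and each is uniform on at least $k+1$ colors, as fewer than $t$ have been ruled out. So, whatever happened earlier, $b$ wins the current color with probability at least
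\[
\left(1-\frac1{k+1}\right)^{d}=\left(1+\frac1k\right)^{-d}\ge e^{-d/k}\ge d^{2\varepsilon-1}.
\]
Thus $b$ wins no color with probability at most $(1-d^{2\varepsilon-1})^t\le\exp(-d^{\varepsilon})$. Condition \eqref{cond}, with $r=d$ and $p=\exp(-d^\varepsilon)$, holds for large $d$. Since $t=o(k)$ and $\varepsilon$ can be taken arbitrarily small, the bound follows.
\end{proof}

\section{Cooperative list colorings}\label{sec:lists}

In the list version of the problem \cite{ABCHJ}, each $G_j$ has its own vertex set $V_j$, and the independent sets $I_j\subseteq V_j$ have to cover $\bigcup_jV_j$. The upper bounds of Theorem~\ref{main} remain valid when $m$ is read as the least number of graphs containing a vertex.

To see this, delete vertices from graphs until each vertex lies in exactly $m$ of them, and let it bid only for the corresponding colors. The proofs of Lemma~\ref{bid} and of the bipartite bound need no change. For forests, root every component and let each vertex pair up its own $2k$ colors. A vertex then bids for all of $i$ prescribed colors with probability $0$ or $2^{-i}$. Given $S(v)$, either $v$ is a root for one of its $k$ bids and wins it, or we can group the bids by the parent of $v$ in the corresponding forest. Different parents bid independently, so $v$ again wins no color with probability at most $2^{-k}$.

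\end{document}
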